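\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\smallbreak\noindent{\bf Proof.~}}{\hfill$\Box$\par\medbreak}
\newcounter{claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{claim}{\refstepcounter{claim}\par\medskip\noindent{\it Claim~\theclaim.~}}{\par\smallskip}
\newenvironment{subproof}{\par\noindent{\sl Proof of Claim~\theclaim.~}}{$\,\triangleleft$\par\medskip}

\newcommand{\nor}{\mathrm{NOR}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}

\title{Bounds for the size of symmetric\\ threshold circuits: Depth hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a Boolean function $f$ invariant under a permutation group $\Gamma$, write $S_d(f)$ for the
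least size of a depth-$d$ threshold circuit for $f$ on which $\Gamma$ acts by automorphisms.
We prove that the depth hierarchy of such symmetric circuits is strict at every level,
with stretched-exponential gaps. Let $f$ be the Sipser function of depth $d+1$ and
fan-in $M$, where $M\ge2^{16}$ is a square, and let $\Gamma$ be the automorphism group of its tree.
Then $S_{d+1}(f)$ is linear in the number of variables, while $S_d(f)>2^{M^{1/4}}$.
The lower bound allows any weights and, more generally, any gates that treat
equally labeled wires alike. For fixed $d\ge2$, the exponent $1/4$ cannot be raised above $1/2$.

We also give a property of $n$-vertex digraphs, defined by a two-variable sentence with $d+1$
quantifiers, that has symmetric circuits of depth $d+1$ and size $O(dn^2)$ but needs size
$2^{n^{1/(4d+4)}}$ in depth $d$. It follows that $d$ nested counting or aggregation operators of
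any arity cannot replace $d+1$ first-order quantifiers. The same bounds separate every two
adjacent depths of equivariant neural networks, whatever the activation functions are.
\end{abstract}

\section{Introduction}

Let a group $\Gamma$ permute the variables of a Boolean function $f$ and leave $f$ unchanged.
A circuit for $f$ is called \emph{$\Gamma$-symmetric} if every permutation in $\Gamma$ extends to an
automorphism of the circuit. We write $S_d(f)$ for the least size of a $\Gamma$-symmetric circuit of
depth at most $d$ that computes $f$ with threshold gates of arbitrary weights.
Our subject is the drop from $S_d(f)$ to $S_{d+1}(f)$, that is, the amount that one
more layer can save.

The main example is the function $\nor_{D,M}$ computed by the complete $M$-ary tree of depth $D$
with a NOR gate at each inner vertex. It has $N=M^D$ variables, and its group is the automorphism
group of the tree. Up to negating the variables, this is the alternating read-once
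AND/OR formula known as the \emph{Sipser function}.

Formulas of this kind were used by Sipser \cite{Sipser}, Yao \cite{Yao85}, and
H\aa stad \cite{Hastad} to show that, for AND/OR circuits, depth $d+1$ is more powerful than depth $d$.
Whether the same is true for threshold circuits of polynomial size is one of the
long-standing questions of circuit complexity. Hajnal et al.\ \cite{HMPST} separated depth 2
from depth 3 for majority gates, and the higher levels remain open; see \cite{KM} for a recent account.
For \emph{monotone} threshold circuits the question was settled by Yao \cite{Yao89} and by
H\aa stad and Goldmann \cite{HG}, again with Sipser functions.

Here we settle it for \emph{symmetric} threshold circuits. This model arises
in descriptive complexity, where uniform symmetric circuits of polynomial size capture
first-order logic (AND/OR gates and constant depth \cite{DGS}) and fixed-point
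logic with counting (threshold gates \cite{AD}). It also contains the
equivariant networks used in machine learning. We do not solve the problem for unrestricted
circuits, and our hard functions cannot solve it: by a theorem of Allender \cite{Allender},
every $\mathrm{AC}^0$ function has majority circuits of depth 3 and quasi-polynomial size.
One consequence of our lower bound is that any such depth reduction must break symmetry.

\begin{figure}[t]
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\hline\hline
Function & Circuits & Depth & Size & \\
\hline
$\nor_{d+1,M}$ & symmetric, NOR gates & $d+1$ & $\le2N$ & by definition\\
 & symmetric, any gates & $d$ & $>2^{M^{1/4}}$ & Theorem \ref{thm:lower}\\
 & symmetric, threshold & $d\ge2$ & $2^{O(\sqrt M\log^2M)}$ & Theorem \ref{thm:upper}\\
 & unrestricted, majority & $3$ & $2^{(\log N)^{O(1)}}$ & \cite{Allender}\\
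\hline
property $\Phi_d$ & symmetric, AND/OR & $d+1$ & $O(n^2)$ & Theorem \ref{thm:graphs}\\
of digraphs & symmetric, any gates & $d$ & $>2^{n^{1/(4d+4)}}$ & Theorem \ref{thm:graphs}\\
\hline\hline
\end{tabular}
\end{center}
\vspace*{-4mm}
\caption{Size bounds for fixed $d$, large squares $M$, and large $n$.}\label{fig:results}
\end{figure}

Figure \ref{fig:results} collects the bounds. They should be compared with three earlier results on
symmetric circuits of small depth. He and Rossman \cite{HR} proved a size-depth trade-off for invariant
majority formulas that multiply permutations. Their lower bound in depth $d$ has the same form
as their upper bound in depth $d+1$, so it does not separate adjacent depths, and the gap it gives
between any two constant depths is quasi-polynomial. Dawar, Dwivedi, Pago, and Seppelt \cite{DDPS}
proved a depth hierarchy for \emph{algebraic} circuits symmetric under row and column permutations.
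They exhibit homomorphism polynomials of trees that are hard in what they call support depth $\Delta$
and easy in depth $2\Delta+3$. Pago \cite{Pago} used automorphism groups of trees, under the name of nested block
symmetry, in lower bounds for modular circuits computing AND.
In our separation the depths differ by one, the gates of the shallower circuit are arbitrary,
and the deeper circuit is a read-once formula.

The hard inputs are built by a recursion of the type that Chandra and Harel \cite{CH} used for the quantifier
alternation hierarchy. Their recursion changes a single branch of a tree, which a counting gate notices at once.
We change many branches together, in such a way that all low moments of the branch statistics are preserved.
For one step, this is an integral form of the symmetrization argument of Minsky and Papert \cite{MP}.
The main work is to show that the steps compose, each of them defeating one more layer of gates.

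In Section \ref{sec:graphs} we transfer the result to graph properties and obtain a strict
hierarchy for nested counting in logic. Section \ref{sec:nets} treats equivariant networks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[m]=\{1,\ldots,m\}$ and $(a)_e=a(a-1)\cdots(a-e+1)$. Logarithms without a subscript are binary.
The symmetric and the alternating group on $[m]$ are denoted by $\Sym_m$ and $\Alt_m$.
A permutation $\gamma$ of a set $V$ of variables acts on assignments $x\in\{0,1\}^V$
by $(\gamma x)(\gamma\ell)=x(\ell)$.

Let $T_{D,M}$ be the complete $M$-ary rooted tree of depth $D$, and let $\Gamma_{D,M}$ be its automorphism group.
The leaves serve as variables and have \emph{height} 0. Given an assignment to the leaves,
an inner vertex has value 1 if all its children have value 0, and has value 0 otherwise.
The value of the root is $\nor_{D,M}(x)$.

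Throughout the paper,
\begin{equation}\label{eq:param}
m\ge256\quad\text{and}\quad k=\Bigl\lfloor\sqrt{m/\log m}\,\Bigr\rfloor .
\end{equation}
Thus $5\le k\le m-2$. Since $\log m\ge8$, we also have
\begin{equation}\label{eq:size}
m^{(k+1)/2}>2^{\frac12\sqrt{m\log m}}\ge2^{\sqrt{2m}}.
\end{equation}

\subsection{Symmetric circuits}

Our lower bounds hold in the following general model. A \emph{circuit} $C$ over $V$ is a finite acyclic digraph
without parallel arcs and with one node designated as the output. Its arcs are called \emph{wires}, and each wire
$(w,v)$ carries a label $\lambda(w,v)$. A node $v$ without incoming wires is a \emph{source}
and is labeled by a function $f_v$ on $\{0,1\}^V$. Every other node $v$ is a \emph{gate}.
It is labeled by a function $\phi_v$ on finite multisets and computes
$$
f_v(x)=\phi_v\bigl(\{\!\{\,(\lambda(w,v),f_w(x)) : (w,v)\text{ is a wire}\,\}\!\}\bigr).
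$$
Labels and values may be arbitrary objects. For example, we obtain threshold gates by taking the weights as
labels. Gates for AND and OR with negated wires, modular gates, sums, and products are covered as well.

The \emph{size} of $C$ is the number of its nodes. The \emph{depth} of a node is the largest number of gates
on a path ending at it, and the depth of $C$ is that of its output. We say that $C$ has \emph{source arity}
at most $b$ if every source depends on at most $b$ variables; for ordinary circuits $b=1$.
The circuit \emph{decides} a Boolean function $f$ if its output has different values on $x$ and $x'$ whenever
$f(x)\ne f(x')$. In particular, a circuit computing $f$ or $\neg f$ decides~$f$.

Let $\Gamma$ be a group of permutations of $V$. An \emph{automorphism} of $C$ is a pair $(\gamma,\pi)$, where
$\gamma\in\Gamma$ and $\pi$ is a permutation of the nodes that fixes the output, preserves the wires together with their labels,
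preserves the labels of the gates, and satisfies
\begin{equation}\label{eq:equiv}
f_{\pi v}(\gamma x)=f_v(x)\quad\text{for all }x
\end{equation}
at every source $v$. By induction on the depth, (\ref{eq:equiv}) then holds at every node.
The automorphisms form a finite group $\Aut(C)$. Their first components form a subgroup $\Gamma(C)$ of $\Gamma$,
and $C$ is \emph{$\Gamma$-symmetric} if $\Gamma(C)=\Gamma$.

For a node $v$, let $H_v$ be the group of those $\gamma$ for which there is an automorphism $(\gamma,\pi)$ with $\pi v=v$.
If $C$ has size $s$, then the stabilizer of $v$ has index at most $s$ in $\Aut(C)$. Projecting it to $\Gamma$, we get
\begin{equation}\label{eq:index}
[\Gamma:H_v]\le s\cdot[\Gamma:\Gamma(C)].
\end{equation}

\subsection{Subgroups of small index}

Regard the words over $[m]$ of length at most $L$ as the vertices of $T_{L,m}$.
Let $W_L$ consist of the automorphisms of this tree that induce an even permutation of $[m]$ at every inner vertex.
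This is the $L$-fold wreath power of $\Alt_m$. It is generated by copies of $\Alt_m$, one for each inner vertex,
and therefore it is perfect, i.e., generated by its commutators. Moreover, every proper subgroup of $W_L$ has index
at least $m$. Indeed, the simple group $\Alt_m$ has order greater than $(m-1)!$, so each of its copies acts trivially on any
set of fewer than $m$ cosets.

The next lemma takes the place of the support theorems that are customary for symmetric circuits \cite{AD}.
It rests on a standard commutator trick.

\begin{lemma}\label{lem:product}
Let $P=P_1\times\cdots\times P_r$, where every $P_i$ is isomorphic to $W_L$. A subgroup $H$ of index $s$ in $P$
contains all but at most $2\log_ms$ of the factors $P_i$.
\end{lemma}

\begin{proof}
Put $H_i=H\cap(P_i\times\cdots\times P_r)$ and $H_{r+1}=1$. Let $Q_i$ be the projection of $H_i$ to $P_i$.
The kernel of this projection is $H_{i+1}$, whence $|H|=\prod_i|Q_i|$ and $s=\prod_i[P_i:Q_i]$.
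Each index in this product equals 1 or is at least $m$. Hence $Q_i\ne P_i$ for at most $\log_ms$ values of $i$.
The same is true for the projection $Q'_i$ of $H\cap(P_1\times\cdots\times P_i)$ to $P_i$.

Suppose that $Q_i=Q'_i=P_i$, and let $g,g'\in P_i$. Choose $h\in H$ that is trivial before position $i$
and equals $g$ there, and choose $h'\in H$ that is trivial after position $i$ and equals $g'$ there.
The commutator $[h,h']$ equals $[g,g']$ at position $i$ and is trivial elsewhere.
As $P_i$ is perfect, $P_i\le H$.
\end{proof}

\subsection{The moment-matching construction}\label{ss:construction}

We begin with a solution of the Prouhet--Tarry--Escott problem, obtained by the classical pigeonhole argument
(see, e.g., \cite{BI}).

\begin{lemma}\label{lem:pte}
There are integers $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$ between $0$ and $m$ such that $a_1=0$, all $b_p$ are positive, and
$\sum_pQ(a_p)=\sum_pQ(b_p)$ for every polynomial $Q$ of degree at most $k$.
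\end{lemma}

\begin{proof}
Assign to each set $I\subseteq[m]$ the vector of the sums $\sum_{t\in I}t^i$ for $0\le i\le k$.
The $i$-th sum takes at most $(m+1)^{i+1}$ values. Since $k\ge5$, we have $(k+1)(k+2)/2\le0.84\,k^2$, and so
the number of possible vectors is at most $(m+1)^{0.84\,m/\log m}<2^m$.
Take two different sets with the same vector and remove their common elements.
We are left with disjoint non-empty sets $I$ and $J$ of equal size, over which every polynomial of degree at most $k$
has equal sums. We may assume that $t_0=\min(I\cup J)$ belongs to $I$. Let the $a_p$ be the numbers $t-t_0$ for $t\in I$, in increasing order,
and let the $b_p$ be the numbers $t-t_0$ for $t\in J$. Fill both lists up to length $m$ with copies of~$m$.
\end{proof}

A \emph{pattern of rank $j$} is a function $x:[m]^{2j+1}\to\{0,1\}$. If $j\ge1$, it splits into $m^2$ patterns
$x_{p,q}$ of rank $j-1$, where $x_{p,q}(w)=x(pqw)$. The \emph{value} of a pattern is defined by
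$$
\val(x)=\bigvee_{p\in[m]}x(p)\ \text{ if }j=0,\qquad
\val(x)=\bigvee_{p\in[m]}\bigwedge_{q\in[m]}\neg\val(x_{p,q})\ \text{ if }j\ge1.
$$
Let $y^0$ and $z^0$ be the constant patterns 1 and 0 of rank 0. For $j\ge1$, define patterns $y^j$ and $z^j$ of rank $j$ by
$$
y^j_{p,q}=\begin{cases}y^{j-1}&\text{if }q\le a_p,\\ z^{j-1}&\text{otherwise,}\end{cases}
\qquad
z^j_{p,q}=\begin{cases}y^{j-1}&\text{if }q\le b_p,\\ z^{j-1}&\text{otherwise.}\end{cases}
$$
Denote the orbits of $y^j$ and $z^j$ under $W_{2j+1}$ by $Y_j$ and $Z_j$.
The patterns in $Y_j\cup Z_j$ will be called \emph{admissible}.

\begin{lemma}\label{lem:patterns}\mbox{}
\begin{enumerate}
\item $\val(y^j)=1$ and $\val(z^j)=0$ for all $j\ge0$.
\item If $x$ is an admissible pattern of rank $j\ge1$, then every $x_{p,q}$ is admissible.
\item Let $j\ge1$, and let $E\subseteq[m]^2$ have at most $k$ elements. Then the tuple $(x_{p,q})_{(p,q)\in E}$
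has the same distribution for $x$ uniform in $Y_j$ as for $x$ uniform in $Z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.} This is clear for $j=0$; we proceed by induction. Since $a_1=0$, all the patterns $y^j_{1,q}$ have value 0, and so $\val(y^j)=1$.
Since every $b_p$ is positive, $z^j_{p,1}$ has value 1 for every $p$, and so $\val(z^j)=0$.

{\bf 2.} A uniform element of $Y_j$ is the image of $y^j$ under a uniform element of $W_{2j+1}$.
It can therefore be generated as follows. Choose $\sigma,\tau_1,\ldots,\tau_m\in\Alt_m$ independently and uniformly, and
\emph{mark} the pairs $(p,q)$ with $\tau_p(q)\le a_{\sigma(p)}$. Then choose the patterns $x_{p,q}$ independently,
uniformly from $Y_{j-1}$ for the marked pairs and uniformly from $Z_{j-1}$ for the others.
The same description applies to $Z_j$, with $b$ in place of $a$. Part 2 follows.

{\bf 3.} By this description, it is enough to show that the set of marked pairs in $E$ has the same distribution for $a$ and for $b$.
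By inclusion-exclusion, this distribution is determined by the probabilities that all pairs in $E'$ are marked, for non-empty $E'\subseteq E$.
Suppose that $r$ different first coordinates occur in $E'$, with multiplicities $e_1,\ldots,e_r$.
Put $Q_i(t)=(t)_{e_i}/(m)_{e_i}$. The group $\Alt_m$ is $k$-transitive, so the probability in question equals
$F_a(Q_1,\ldots,Q_r)/(m)_r$, where
$$
F_a(Q_1,\ldots,Q_r)=\sum_{\substack{p_1,\ldots,p_r\in[m]\\ \text{pairwise distinct}}}\ \prod_{i=1}^rQ_i(a_{p_i}).
$$
We claim that $F_a=F_b$ on any list of polynomials whose degrees add up to at most $k$.
For $r=1$ this is Lemma \ref{lem:pte}. For $r>1$ it follows by induction from the identity
\begin{multline*}
F_a(Q_1,\ldots,Q_r)=F_a(Q_1,\ldots,Q_{r-1})\,F_a(Q_r)\\
-\sum_{i<r}F_a(Q_1,\ldots,Q_iQ_r,\ldots,Q_{r-1}).
\end{multline*}
In our case the degrees add up to $|E'|\le k$, as required.
\end{proof}

\section{A lower bound for the Sipser function}

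\begin{theorem}\label{thm:lower}
Let $m$ and $k$ be as in (\ref{eq:param}), and let $M=m^2$, $d\ge1$, and $\Gamma=\Gamma_{d+1,M}$.
If a circuit $C$ of size $s$, depth at most $d$, and source arity at most $k$ decides $\nor_{d+1,M}$, then
$$
s\cdot[\Gamma:\Gamma(C)]\ge m^{(k+1)/2}.
$$
In particular, if $C$ is $\Gamma$-symmetric, then $s>2^{M^{1/4}}$.
\end{theorem}

\begin{proof}
The second statement follows from the first by (\ref{eq:size}). To prove the first, we assume that
\begin{equation}\label{eq:small}
s\cdot[\Gamma:\Gamma(C)]<m^{(k+1)/2}
\end{equation}
and find two inputs with different values of $\nor_{d+1,M}$ on which $C$ has the same output.

Name the children of each inner vertex of $T_{d+1,M}$ by the pairs in $[m]^2$.
The vertices then become the words over $[m]$ of even length at most $2d+2$, and $W_{2d+2}$ becomes a subgroup of $\Gamma$.
For $0\le j\le d$, a \emph{cell of rank $j$} is a word $u$ of the odd length $2(d-j)+1$. We identify it with the set of leaves that
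have prefix $u$. The cells of rank $j$ partition the leaves. If $j\ge1$, the cell $u$ is the disjoint union of the cells $upq$ of rank $j-1$,
where $p,q\in[m]$.

An assignment $x$ puts on a cell $u$ of rank $j$ the pattern $x|_u$ defined by $x|_u(w)=x(uw)$.
The words $u1,\ldots,um$ are vertices of height $j$, and $\val(x|_u)$ is the disjunction of their values.
Indeed, this is the definition of $\val$ if $j=0$. If $j\ge1$, then the children of $up$ are the vertices $upqp'$, so by induction
$up$ has the value $\bigwedge_q\neg\val(x|_{upq})$. In the same way, for the root we obtain
\begin{equation}\label{eq:root}
\nor_{d+1,M}(x)=\bigwedge_{q\in[m]}\neg\val(x|_q),
\end{equation}
where $q$ runs through the $m$ cells of rank $d$.

For a cell $u$ of rank $j$, let $W(u)$ be the subgroup of $W_{2d+2}$ that fixes all leaves outside $u$.
It acts on the patterns put on $u$ as the group $W_{2j+1}$.

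\begin{claim}\label{cl:free}
For every node $v$ and every $j$, we have $W(u)\le H_v$ for all but at most $k$ cells $u$ of rank $j$.
\end{claim}

\begin{subproof}
The groups $W(u)$ for the cells of rank $j$ have disjoint supports and so generate their direct product $P$.
By (\ref{eq:index}) and (\ref{eq:small}),
$$
[P:P\cap H_v]\le[\Gamma:H_v]<m^{(k+1)/2}.
$$
By Lemma \ref{lem:product}, fewer than $k+1$ factors are not contained in $H_v$.
\end{subproof}

Say that a node $v$ \emph{ignores} a cell $u$ if $f_v(x)=f_v(x')$ for any two assignments that agree outside $u$
and put admissible patterns on $u$. Note that no condition is imposed on their common part outside $u$.

\begin{claim}\label{cl:ignore}
For $0\le j\le d$, every node of depth at most $j$ ignores all but at most $k$ cells of rank $j$.
\end{claim}

\begin{subproof}
A source depends on at most $k$ variables and ignores every cell containing none of them.
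This proves the claim for the sources and hence for $j=0$. We continue by induction on $j$.
Let $v$ be a gate of depth at most $j$. In view of Claim \ref{cl:free}, it suffices to show that $v$ ignores
every cell $u$ of rank $j$ with $W(u)\le H_v$.

Fix such a cell, and let $x$ and $x'$ agree outside $u$ and be admissible on $u$. Consider the group
$$
K=\{(\gamma,\pi)\in\Aut(C):\gamma\in W(u),\ \pi v=v\}.
$$
Since $W(u)\le H_v$, the projection of $K$ to $W(u)$ is surjective. The group $K$ permutes the nodes that send a wire to $v$.
Let $O$ be one of its orbits on these nodes. All wires from $O$ to $v$ have the same label. Therefore, the equality $f_v(x)=f_v(x')$ will follow
once we show, for every such $O$, that
\begin{equation}\label{eq:multiset}
\{\!\{f_w(x):w\in O\}\!\}=\{\!\{f_w(x'):w\in O\}\!\}.
\end{equation}

Fix $w\in O$ and choose $(\gamma,\pi)\in K$ uniformly at random. Then $\pi w$ is uniform in $O$, and $\gamma$ is uniform in $W(u)$.
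By (\ref{eq:equiv}), we have $f_{\pi w}(x)=f_w(\gamma^{-1}x)$, and likewise for $x'$.
Thus, (\ref{eq:multiset}) says that the random variables $f_w(\gamma^{-1}x)$ and $f_w(\gamma^{-1}x')$ have the same distribution.

The node $w$ has depth at most $j-1$. By the induction hypothesis, there is a set $E\subseteq[m]^2$ with $|E|\le k$
such that $w$ ignores the cell $upq$ whenever $(p,q)\notin E$. Let $X$ be the set of assignments that agree with $x$ outside $u$
and are admissible on each of the $m^2$ cells $upq$. On $X$, the value of $f_w$ depends only on the patterns put on the cells indexed by $E$,
because the patterns on the other cells can be replaced one at a time.

Both $\gamma^{-1}x$ and $\gamma^{-1}x'$ belong to $X$ by part 2 of Lemma \ref{lem:patterns}.
Each of them puts on $u$ a pattern that is uniform in $Y_j$ or uniform in $Z_j$. By part 3 of the lemma,
their patterns on the cells indexed by $E$ have the same joint distribution. Hence $f_w(\gamma^{-1}x)$ and $f_w(\gamma^{-1}x')$
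are equally distributed, which proves (\ref{eq:multiset}).
\end{subproof}

Apply Claim \ref{cl:ignore} to the output node with $j=d$. Since $k<m$, this node ignores some cell $q$ of rank $d$.
Let $x$ put the pattern $z^d$ on every cell of rank $d$, and obtain $x'$ from $x$ by putting $y^d$ on the cell $q$.
Then $C$ has the same output on $x$ and $x'$. On the other hand, (\ref{eq:root}) and part 1 of Lemma \ref{lem:patterns} give
$\nor_{d+1,M}(x)=1$ and $\nor_{d+1,M}(x')=0$.
\end{proof}

\begin{remark}\rm
Gates that read at most $k$ variables directly can be regarded as sources. Hence the bound also holds for symmetric circuits of
depth $d+1$ whose gates of depth 1 have fan-in at most $k$.
\end{remark}

\begin{remark}\rm
The depth need not be constant in Theorem \ref{thm:lower}. Take $D\ge4$ and $m=D^4$. The function $\nor_{D,M}$ has $N=D^{8D}$ variables and
is computed by a read-once formula, while symmetric circuits of depth less than $D$ need size $2^{D^2}=N^{\omega(1)}$.
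For large $D$, the least depth of a polynomial-size symmetric threshold circuit for it is therefore exactly $D$, which is of order $\log N/\log\log N$.
\end{remark}

\section{An upper bound for the Sipser function}

For every fixed $d\ge2$, the exponent $1/4$ in Theorem \ref{thm:lower} is within a factor of 2 of the truth.
To see this, we replace the two top layers by a low-degree threshold polynomial for an OR of ANDs (cf.~\cite{MP}).

\begin{theorem}\label{thm:upper}
For $d\ge2$ and $M\ge2$, the function $\nor_{d+1,M}$ has a $\Gamma_{d+1,M}$-symmetric threshold circuit of depth $d$ and size
at most $2N+2^{O(\sqrt M\log^2M)}$, where $N=M^{d+1}$.
\end{theorem}

\begin{proof}
Let $r=\lceil\sqrt M\log(8M)\rceil$, and let $R$ be the Chebyshev polynomial of degree $r$. It satisfies
$|R|\le1$ on $[-1,1]$ and $R(1+\varepsilon)\ge\frac12(1+\sqrt{2\varepsilon})^r$ for $\varepsilon\ge0$.
Since $(1+2/\sqrt M)^{\sqrt M}\ge2$, we have $R(1+2/M)\ge4M$. Hence the polynomial
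$$
P(t)=R\bigl(1+2(1-t)/M\bigr)\big/R(1+2/M)
$$
satisfies $P(0)=1$ and $|P(t)|\le1/(4M)$ for $1\le t\le M$.

For a child $c$ of the root, let $t_c$ be the number of children of $c$ that have value 1.
The root has value 1 exactly when all $t_c$ are positive. In this case $\sum_cP(t_c)\le1/4$, and otherwise $\sum_cP(t_c)\ge3/4$.

Write $P(t)=\sum_{e=0}^r\alpha_e\binom te$. Then $\binom{t_c}e$ counts the $e$-element sets $U$ of children of $c$ all of whose members have value 1.
The members of $U$ have height $d-1\ge1$. For non-empty $U$, the condition is therefore computed by one NOR gate $g_U$, of depth $d-1$,
that is wired to the children of all members of $U$. We keep the vertices of $T_{d+1,M}$ of height at most $d-2$, add the gates $g_U$ for
all $c$ and all $U$ with $1\le|U|\le r$, and take as the output the threshold gate
$$
M\alpha_0+\sum_U\alpha_{|U|}\,g_U\le\tfrac12 .
$$
Every automorphism of the tree extends to this circuit. Its size is at most $2N+M(M+1)^r$.
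\end{proof}

\section{The depth hierarchy over graphs}\label{sec:graphs}

\subsection{Symmetric circuits for a two-variable sentence}

A digraph on $[n]$, with loops allowed, is an assignment to the $n^2$ variables $E(a,b)$, on which $\Sym_n$ acts by renaming the vertices.
Define first-order formulas by
\begin{eqnarray*}
\psi_1(x)&=&\exists y\,(y\ne x\wedge E(x,y)),\\
\psi_{i+1}(x)&=&\exists y\,(y\ne x\wedge E(x,y)\wedge\neg\psi_i(y)),\\
\Phi_d&=&\exists x\,(E(x,x)\wedge\neg\psi_d(x)).
\end{eqnarray*}
The sentence $\Phi_d$ has $d+1$ quantifiers and can be written with two variables.

\begin{theorem}\label{thm:graphs}
Let $d\ge1$.
\begin{enumerate}
\item On $n$-vertex digraphs, $\Phi_d$ is computed by a $\Sym_n$-symmetric AND/OR circuit with negated wires
that has depth $d+1$ and size at most $(d+1)n^2+1$.
\item For each $b$ and all sufficiently large $n$, every $\Sym_n$-symmetric circuit of depth at most $d$ and source arity at most $b$
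that decides $\Phi_d$ has size greater than $2^{n^{1/(4d+4)}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1.} Use the sources $\theta_0(a,c)=E(a,c)$ and, for $1\le i\le d$, the gates
$$
\theta_i(a,c)=E(a,c)\wedge\bigwedge_{c'\ne c}\neg\theta_{i-1}(c,c').
$$
By induction, $\theta_i(a,c)$ computes $E(a,c)\wedge\neg\psi_i(c)$. The output gate is $\bigvee_a\theta_d(a,a)$.

{\bf 2.} Let $m=\lfloor(n/2)^{1/(2d+2)}\rfloor$ and $M=m^2$. For large $n$, we have $m\ge256$ and $k\ge b$.
The tree $T_{d+1,M}$ has at most $2M^{d+1}\le n$ vertices, and we regard them as elements of $[n]$.
For an assignment $x$ to the leaves, let $G(x)$ be the digraph on $[n]$ with the following arcs:
\begin{itemize}
\item a loop at each child of the root;
\item an arc from each inner vertex other than the root to each of its children that is not a leaf;
\item an arc to each leaf $\ell$ with $x(\ell)=1$ from the parent of $\ell$.
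\end{itemize}
By induction on $i\le d$, a vertex of height $i\ge1$ satisfies $\psi_i$ in $G(x)$ exactly when its value in the NOR tree is 0.
Therefore, $G(x)$ satisfies $\Phi_d$ exactly when $\nor_{d+1,M}(x)=0$.

Given a circuit $C$ as in the statement, replace the function $f_v$ at each source by $x\mapsto f_v(G(x))$.
Every variable $E(a,c)$ turns into a constant or into a single leaf variable, so the source arity does not grow.
The new circuit decides $\nor_{d+1,M}$. Each $\gamma\in\Gamma_{d+1,M}$ extends to a permutation $\hat\gamma\in\Sym_n$ that fixes the elements outside the tree,
and $G(\gamma x)=\hat\gamma G(x)$. If $(\hat\gamma,\pi)$ is an automorphism of $C$, then $(\gamma,\pi)$ is an automorphism of the new circuit.
The latter is thus $\Gamma_{d+1,M}$-symmetric. By Theorem \ref{thm:lower} and (\ref{eq:size}), its size exceeds $2^{\sqrt{2m}}$.
It remains to note that $n^{1/(2d+2)}<2^{1/4}(m+1)\le2m$.
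\end{proof}

In particular, the classes of digraph properties with polynomial-size symmetric threshold circuits of depth $1,2,3,\ldots$ form a strictly increasing chain.
The same is true for any other choice of gates in our model that includes AND and OR with negated wires.

\subsection{Nested counting}

Consider the following language of \emph{terms}, in the spirit of the aggregate logics of \cite{HLNW}.
The atoms $E(x,y)$ and $x=y$ are terms with values in $\{0,1\}$. If $t_1,\ldots,t_r$ are terms and $g$ is any function, then $g(t_1,\ldots,t_r)$ is a term.
If $t$ is a term, $\bar y$ is a tuple of variables, and $F$ is any function on finite multisets, then the \emph{aggregate} $[F\,\bar y:t]$ is a term.
Its value is $F$ applied to the multiset of the values that $t$ takes as $\bar y$ ranges over all tuples of vertices.
The \emph{aggregation depth} of a term is the largest number of nested aggregates in it.

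A single aggregate can express a block of existential or universal quantifiers, a majority or modular quantifier over tuples,
the number of tuples with a given property, or a sum, an average, or a maximum. Arithmetic between the aggregates does not add to the depth.

\begin{theorem}\label{thm:logic}
For every $d\ge1$, the sentence $\Phi_d$, which has aggregation depth $d+1$, is not equivalent over finite digraphs to any term of aggregation depth at most $d$.
\end{theorem}

\begin{proof}
Let $t$ be a term of aggregation depth at most $d$ without free variables. Rename the variables so that none is bound twice.
For each $n$ we convert $t$ into a circuit. Its nodes are the pairs $(t',\alpha)$, where $t'$ is an occurrence of a subterm of $t$ and
$\alpha$ assigns elements of $[n]$ to the variables bound above this occurrence. Such a node computes the value of $t'$ under $\alpha$.

If $t'$ contains no aggregate, the node is a source. Otherwise $t'$ is a fixed function of the atoms lying outside all its aggregates and of its outermost aggregates
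$[F_i\,\bar y_i:t_i]$. We make $(t',\alpha)$ a gate. It receives one wire from each of these atoms, with a label naming the atom, and a wire with label $i$ from
$(t_i,\beta)$ for each extension $\beta$ of $\alpha$ to $\bar y_i$. The multiset of labeled values on these wires determines the value of $t'$, by a rule that does not depend on $\alpha$.

The group $\Sym_n$ acts on this circuit through its action on the assignments $\alpha$, and it fixes the output $(t,\emptyset)$.
The circuit has depth at most $d$, size polynomial in $n$, and source arity bounded by the number of atoms in $t$.
By part 2 of Theorem \ref{thm:graphs}, it does not decide $\Phi_d$ when $n$ is large.
\end{proof}

\section{The depth hierarchy of equivariant networks}\label{sec:nets}

Let $\Gamma$ act on finite sets of \emph{neurons} $X_0,X_1,\ldots,X_d$, where $X_0=V$ is the set of inputs and $X_d$ consists of one output neuron.
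An \emph{equivariant network with $d$ layers} starts with $h_0=x$ and computes
$$
h_i(v)=\rho_v\Bigl(\sum_{w\in X_{i-1}}c_{v,w}\,h_{i-1}(w)\Bigr)\quad\text{for }v\in X_i,
$$
where $c_{\gamma v,\gamma w}=c_{v,w}$ and $\rho_{\gamma v}=\rho_v$ for all $\gamma\in\Gamma$.
We allow the values of the hidden neurons to be vectors of any dimension, the weights $c_{v,w}$ to be matrices, and the activations $\rho_v$ to be arbitrary maps.
Thus, biases and neuron-wise perceptrons cost nothing. This model includes the invariant graph networks of \cite{Maron} of every order
and the networks whose separation power is analyzed in \cite{PDLS}.

For ReLU networks without symmetry, an exponential separation of adjacent depths on real inputs is due to Safran \cite{Safran}.
On Boolean inputs the problem is open beyond the first few levels; see \cite{KM}. The following theorem concerns Boolean inputs.

\begin{theorem}\label{thm:nets}
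Let $d\ge1$, let $M\ge2^{16}$ be a square, and let $\Gamma=\Gamma_{d+1,M}$.
\begin{enumerate}
\item The function $\nor_{d+1,M}$ is computed exactly by an equivariant ReLU network with $d+1$ layers and at most $2M^{d+1}$ scalar neurons.
\item Every equivariant network with $d$ layers and at most $2^{M^{1/4}}$ neurons errs by at least $1/2$ on some Boolean input of this function.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1.} Take the vertices of height $i$ as $X_i$. The NOR of bits $x_1,\ldots,x_M$ equals $\max\{0,1-\sum_jx_j\}$.

{\bf 2.} Join all pairs of neurons in consecutive layers by wires labeled with the weights. This turns the network into a $\Gamma$-symmetric circuit of depth $d$
whose size is the number of neurons. If the error is always less than $1/2$, then this circuit decides $\nor_{d+1,M}$, contrary to Theorem \ref{thm:lower}.
\end{proof}

The same conversion and part 2 of Theorem \ref{thm:graphs} show that, for large $n$, a $\Sym_n$-equivariant network with $d$ layers needs more than $2^{n^{1/(4d+4)}}$ neurons
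to approximate $\Phi_d$ with error below $1/2$.

\section{Discussion and further questions}

Which exponent between $1/4$ and $1/2$ is the right one for the Sipser function? In Section \ref{ss:construction}, a vertex has $m$ groups of $m$ children.
The first factor is the range of the integers in Lemma \ref{lem:pte}, and the second is their number. Both are of order $k^2\log k$.
Shorter solutions of the Prouhet--Tarry--Escott problem in the same range would improve the lower bound.

Over graphs, our bound has the form $2^{n^{\Omega(1/d)}}$, because the hard instances are trees.
Is there an $\varepsilon>0$ such that, for every $d$, some first-order property needs symmetric threshold circuits of size $2^{n^\varepsilon}$ in depth $d$?

Finally, how little symmetry is enough for a hierarchy? Theorem \ref{thm:lower} tolerates passing to a subgroup whose index is stretched-exponential in $M$,
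while Allender's theorem shows that for $d\ge3$ some assumption is needed. Our proof uses that the groups $W_L$ are perfect and that $\Alt_m$ is highly transitive.
Does a separation of adjacent depths hold for circuits that respect only a Sylow 2-subgroup of $\Gamma_{d+1,M}$, or an iterated wreath product of cyclic groups?

\end{document}
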